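\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IG}{\mathbb G}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CM}{\mathcal M}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cy}{\mathrm{CY}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ksba}{\mathrm{KSBA}}
\newcommand{\vep}{\varepsilon}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
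\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\title[Log Calabi--Yau wall crossing for del Pezzo surfaces]{Log Calabi--Yau wall crossing for moduli of del Pezzo surfaces of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the log Calabi--Yau wall crossing for del Pezzo surfaces with the sum of their lines in all degrees $d\le 4$, with no restriction on the Gorenstein index. The K-moduli space always maps isomorphically onto the Calabi--Yau moduli space. The KSBA moduli space does so for $d=4$. For $d\le3$ it contracts one divisor, onto a point or a rational curve, and we compute every fiber. In degree one we classify the surfaces parametrized by the K-moduli space next to the threshold, and we show that the whole Calabi--Yau stack is of finite type.
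\end{abstract}
\maketitle

\section{Introduction}

Smooth del Pezzo surfaces of degree $d$ have moduli exactly when $d\le4$. Put $r=240,28,9,4$ for $d=1,2,3,4$. Such a surface $X$ contains $dr$ lines $L_i$, and their sum lies in $|-rK_X|$. Hence $D_X=\frac1r\sum L_i$ makes $(X,D_X)$ a Calabi--Yau pair. The pairs $(X,(1-\vep)D_X)$ and $(X,(1+\vep)D_X)$, for $0<\vep\ll1$, give a K-moduli compactification $Y_d^\K$ and a KSBA compactification $Y_d^\ksba$.

Zhao \cite{Zhao24} proved that for $d\ge2$ the space $Y_d^\K$ is the K-moduli space of del Pezzo surfaces described in \cite{MM93,OSS16}. For $d=1$ he showed that walls occur before the threshold, leaving $Y_1^\K$ undetermined. On the KSBA side, the marked moduli spaces were described for $d=3,4$ in \cite{HKT09,GKS21,Schock24}.

Building on \cite{ABB23}, Blum and Liu \cite[Theorem 7.7]{BL24} constructed a stack $\CY_d^\cy$ of boundary polarized CY pairs, an asymptotically good moduli space $Y_d^\cy$, and birational morphisms
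\[
Y_d^\K\xrightarrow{\ \pi_\K\ }Y_d^\cy\xleftarrow{\ \pi_\ksba\ }Y_d^\ksba .
\]
Let $\CY^\cy_{d,m}\subset\CY_d^\cy$ be the open substack where $K_X$ has index at most $m$ at each point. They obtain $Y_d^\cy$ as the good moduli space of $\CY^\cy_{d,m}$ for $m\gg0$. Chu \cite{Chu26} treated the case $(d,m)=(3,1)$. He proved that $\CY^\cy_{3,1}$ has a good moduli space, that $Y_3^\K$ maps isomorphically onto it, and that the map from $Y_3^\ksba$ contracts a divisor $\IP^3$ to a point.

We extend Chu's theorems to every degree and every index.

\begin{thm}[Theorem \ref{thm:gms}, Corollary \ref{cor:index}]\label{thm:A}
For all $1\le d\le4$ and $m\ge1$, the stack $\CY^\cy_{d,m}$ has a separated good moduli space. This space is $Y_d^\cy$, except when $d=m=1$, where it is not proper. The stack $\CY_d^\cy$ is of finite type if and only if $d=1$, and $\CY_1^\cy=\CY^\cy_{1,3}$.
\end{thm}

\begin{thm}[Theorems \ref{thm:K} and \ref{thm:KSBA}]\label{thm:B}
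Let $1\le d\le4$.
\begin{enumerate}
\item The morphism $\pi_\K$ is an isomorphism, and $Y_d^\cy$ is normal.
\item The space $Y_d^\ksba$ has only finite quotient singularities. For $d=4$ the morphism $\pi_\ksba$ is an isomorphism. For $d\le3$ it is an isomorphism over the complement of the following subvariety $Z_d$, and $\pi_\ksba^{-1}(Z_d)$ is an irreducible divisor.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
d&Z_d&\text{reduced fiber over }y\in Z_d\\ \hline
3&\text{the cubic with three $A_2$ points}&\IP^3\\
2&\text{the rational curve of surfaces with two $A_3$ points}&\Sym^2\IP(2,3,4)\\
1&\text{the rational curve of surfaces with two $D_4$ points}&(\Sym^2\IP(1,2,2,3))/\Gamma_y
\end{array}
\]
Here $\Gamma_y$ is the automorphism group of the source of $y$. It has order at most $3$ and is trivial for general $y$.
\end{enumerate}
\end{thm}

The main new cases are $d=2$ and $d=1$. In degree one the moduli space itself has to be found first.

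\begin{thm}[Theorem \ref{thm:K}]\label{thm:C}
The closed points of $Y_1^\K\cong Y_1^\cy$ correspond bijectively to the isomorphism classes of the following surfaces. On each of them the limit of the sum of the $240$ lines is independent of the smoothing.
\begin{enumerate}
\item Sextics $w^2=F(x,y,z)$ in $\IP(1,1,2,3)$ whose singularities are among $A_1,\dots,A_5$, $\frac14(1,1)$ and $\frac18(1,3)$.
\item Sextics $w^2=c(xy,z)$, where $c$ is a binary cubic with distinct roots.
\item Surfaces $uv=f(\xi^2,\eta)$ in $\IP(1,2,9,9)_{[\xi:\eta:u:v]}$, where $f$ is a binary form of degree $9$ with multiplicity at most $2$ at $[0:1]$ and at most $6$ elsewhere.
\end{enumerate}
The pairs in \textup{(1)} are klt and the others are of Type II. No Type III pair occurs.
\end{thm}

Our local models generalize Chu's family $x_1x_2x_3=tP$ and its variation of GIT. Chu extends the lines across $t=0$ by computing their Fano scheme. We use a torus weight argument instead, which works in all degrees. The kinds of surfaces in Theorem \ref{thm:C} already appear in \cite{OSS16}, subject to different stability conditions. For Calabi--Yau wall crossings with other boundaries, namely plane quartics and genus four curves, see \cite{AL26,ADLLZ26}.

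Section \ref{sec:pre} collects preliminaries, and Section \ref{sec:lines} computes limits of lines. In Section \ref{sec:moduli} we classify the S-equivalence classes and construct the good moduli spaces. Section \ref{sec:local} builds the local models, and Section \ref{sec:wall} deduces the wall crossing.

\section{Preliminaries}\label{sec:pre}

The ground field $\kk$ is algebraically closed of characteristic $0$. One-parameter families are taken over $R=\kk[[\pi]]$, and we pass to finite extensions of $R$ without comment. We write $\fm$ for the maximal ideal, $v$ for the valuation, and a bar for reduction modulo $\fm$.

\subsection{Moduli of boundary polarized CY pairs}
A \emph{boundary polarized CY pair} is a projective slc pair $(X,D)$ with $K_X+D\sim_\IQ0$ and $D$ ample. We write $(X,D)\rightsquigarrow(X',D')$ if $(X',D')$ is the central fiber of a test configuration of $(X,D)$ consisting of such pairs. Two pairs are \emph{S-equivalent} if they have a common degeneration of this kind. The \emph{source} of a non-klt pair is a minimal lc center, with its different, on a dlt model of the normalization. A surface pair has Type I if it is klt, Type II if its source is a curve, and Type III if its source is a point.

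\begin{prop}[{\cite[Theorem 6.5, Propositions 6.6, 6.9, 8.7]{ABB23}}]\label{prop:ABB}
S-equivalence is an equivalence relation that preserves the type and the source. A klt pair is S-equivalent only to itself. The group $\Aut^0(X,D)$ is a torus, and its dimension increases under a degeneration to a non-isomorphic pair.
\end{prop}

Let $\CM$ be the stack of \cite[Definition 2.31]{BL24} of boundary polarized CY pairs with coefficient $1/r$, index dividing $r$, and the Hilbert function of a del Pezzo surface of degree $d$. Then $\CY_d^\cy$ is the seminormalization of the closure in $\CM$ of the pairs $(X,D_X)$ with $X$ smooth. (The subscript in \cite{BL24} is $9-d$.) Its open substacks $\CY_d^\K$ and $\CY_d^\ksba$ are defined by K-semistability of $(X,(1-\vep)D)$ and by KSBA stability of $(X,(1+\vep)D)$. The second condition says that $D$ contains no lc center of $(X,D)$.

\begin{thm}[{\cite[Theorems 1.1, 2.34, 3.5, 7.7, Proposition 3.3]{BL24}}]\label{thm:BL}
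\leavevmode
\begin{enumerate}
\item The good moduli spaces $Y_d^\K$, $Y_d^\ksba$ and the space $Y_d^\cy$ are seminormal projective varieties. The closed points of $Y_d^\cy$ are the S-equivalence classes in $\CY_d^\cy(\kk)$.
\item Each $\CY^\cy_{d,m}$ is of finite type with affine diagonal. The stack $\CM$ is S-complete and $\Theta$-reductive for DVRs essentially of finite type over $\kk$.
\item Let $(X,D)\to S$ be a family in $\CM$ over a regular surface essentially of finite type, and let $0\in S$ be a closed point. Suppose that $K_{X_0}$ has index $n>1$ at a closed point which is not an lc center of $(X_0,0)$. Then some fiber over $S\setminus0$ has a point of index $n$.
\end{enumerate}
\end{thm}

\subsection{Smoothings and lines}\label{ss:smoothing}
Let $\CF_d$ be the stack of $\IQ$-Gorenstein families of del Pezzo surfaces of degree $d$ with T-singularities. It is smooth of dimension $10-2d$, and smooth surfaces are dense in it \cite[Proposition 3.1]{HP10}. In a smoothing of $X\in\CF_d$, specialization of rational divisor classes is an orthogonal projection. The dimension of its kernel is the sum of the Milnor numbers of $X$ \cite[Proposition 2.6]{HP10}. The Milnor number is $0$ for $\frac14(1,1)$ and $\frac19(1,2)$, and $1$ for $\frac18(1,3)$. So if only the first two singularities occur, the $dr$ lines specialize to distinct cycles of self-intersection $-1$.

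The sum of the lines is a rational section of the projective bundle over $\CF_d$ with fibers $|-rK_X|$. We call $X$ \emph{determinate} if this section is regular at $X$, and then denote its value by $rD_X$. This is an open condition.

\begin{lem}\label{lem:det}
\leavevmode
\begin{enumerate}
\item If only finitely many cycles on $X$ are limits of lines, then $X$ is determinate.
\item Consider a family in $\CF_d$ over a smooth variety $S$ whose members are determinate outside codimension two. If the section extends from this open set to $S$, then all members are determinate.
\item The determinate $X$ with $rK_X$ Cartier and $(X,D_X)$ lc form a smooth open substack of $\CY_d^\cy$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Zariski's main theorem for the closure of the section. For (2), represent the section locally on a smooth chart of $\CF_d$ by a vector of functions without common factor. Its zero locus is the indeterminacy locus. Its pullback to $S$ is a function times a nowhere vanishing vector, so it vanishes on a divisor or nowhere. For (3), near such a pair $\CM$ is open in the projective bundle, and the closure defining $\CY_d^\cy$ is the image of the section.
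\end{proof}

\subsection{A klt criterion}
Let $p\in X$ be an $A_n$ point with exceptional chain $E_1,\dots,E_n$. For an effective $\IQ$-divisor $D$, write its pullback as $D'+\sum e_iE_i$ with $D'$ the strict transform, and put $m_i=D'\cdot E_i$. Then $\mult_pD=\sum m_i$. For $n\le5$ define
\[
\kappa=\textstyle\sum m_i\ \ (n\le3),\qquad \kappa=m_1+3m_2\ \ (n=4),\qquad \kappa=m_1+2m_2+2m_3\ \ (n=5).
\]

\begin{lem}\label{lem:klt}
The pair $(X,D)$ is klt at $p$ in each of the following cases.
\begin{enumerate}
\item The point $p$ is smooth, $\mult_pD\le1$, and $D$ has coefficients $<1$.
\item The point is $A_n$, and all the numbers $e_i$, $m_i$, $\min(e_i+m_{i+1},e_{i+1}+m_i)$ are $<1$.
\item The point is $A_n$ with $n\le5$, $m_i=m_{n+1-i}$ for all $i$, and $\kappa<1$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply inversion of adjunction to a general smooth curve through $p$ for (1), and to the $E_i$ for (2). In (3), the first half of $(e_i)$ for $n=1,\dots,5$ is
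\begin{gather*}
(\tfrac{m_1}2),\qquad (m_1),\qquad (m_1+\tfrac{m_2}2,\ m_1+m_2),\qquad (m_1+m_2,\ m_1+2m_2),\\
(m_1+m_2+\tfrac{m_3}2,\ m_1+2m_2+m_3,\ m_1+2m_2+\tfrac{3m_3}2).
\end{gather*}
So every number in (2) is at most $\kappa$.
\end{proof}

\section{Limits of lines}\label{sec:lines}

\subsection{Du Val surfaces}
The following rule is classical.

\begin{lem}\label{lem:duval}
A Du Val del Pezzo surface $X$ is determinate. The divisor $rD_X$ is the sum of the images of the $(-1)$-curves on the minimal resolution. The multiplicity of each is the size of its orbit under the Weyl group generated by the $(-2)$-curves.
\end{lem}

\begin{proof}
The simultaneous resolutions of a smoothing correspond to the chambers of this Weyl group \cite[\S\S7--8]{Reid83}. Given a line, choose the resolution so that its limit $\tilde L$ is nonnegative on all $(-2)$-curves. Write $\tilde L=L'+N$, with $L'$ integral of anticanonical degree one and $N\ge0$ exceptional. Adjunction gives
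\[
-1\le L'^2=-1-2\tilde L\cdot N+N^2,
\]
so $N=0$. Thus the limit is the $(-1)$-curve representing the unique dominant class in the orbit of the line.
\end{proof}

\begin{lem}\label{lem:deg2}
Let $X$ have degree two and only $A_1,A_2,A_3$ singularities. Then $(X,D_X)$ is klt away from the $A_3$ points.
\end{lem}

\begin{proof}
Each limit line $L$ maps isomorphically to a line under the double cover $X\to\IP^2$. In particular its strict transform avoids the nodes of the exceptional chains. Lemma \ref{lem:duval} gives $(m_1,e_1)=(\frac{24}{28},\frac{12}{28})$ at an $A_1$ point and $m_i=e_i=\frac{18}{28}$ at an $A_2$ point. Inversion of adjunction shows that the pair is klt there.

A singular point on $L$ adds $\frac12,\frac23,\frac34$ or $1$ to $L^2$, and multiplies the multiplicity of $L$ by $2,3,4$ or $6$ respectively. By the Hodge index theorem the additions total at most $\frac32$. Hence the multiplicity is at most $16$.

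Let $\iota$ be the covering involution. A smooth point off the ramification curve lies on at most one of $L,\iota L$, so Lemma \ref{lem:klt}(1) applies. At a smooth point on the ramification curve, only the lines over the tangent line of the branch quartic occur. There are at most two, and they meet with multiplicity at most two. Their union has log canonical threshold at least $\frac34>\frac{16}{28}$.
\end{proof}

\subsection{Sextics}
We consider three shapes of sextics $w^2=F(x,y,z)$ in $\IP(1,1,2,3)$, where $f_i$ denotes a binary form of degree $i$:
\begin{enumerate}
\item[(a)] $F=z^3+f_4z+f_6$, with only $A_n$ and $D_4$ singularities;
\item[(b)] $F=xyz^2+f_4z+f_6$, with $\Delta:=f_4^2-4xyf_6\ne0$;
\item[(c)] $F=x^2z^2+y^4z+f_6$, with $\Delta:=y^8-4x^2f_6$.
\end{enumerate}
A \emph{fiber} is a member of the pencil $|-K_X|=\langle x,y\rangle$. A \emph{section} is a curve $z=q(x,y)$, $w=c(x,y)$ on $X$. Let $\iota$ be the involution $w\mapsto-w$.

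In shapes (b) and (c), the \emph{vertex} $[0:0:1:0]$ is a point of type $\frac14(1,1)$ and $\frac18(1,3)$ respectively. The other singularities are found by completing the square. A $k$-fold root of $\Delta$ at which the coefficient of $z^2$ is nonzero gives an $A_{k-1}$ point. In shape (b), a $k$-fold root at $x=0$ or $y=0$ gives $2A_1$, $A_3$ or $D_k$ for $k=2$, $k=3$ or $k\ge4$. There are no others.

\begin{lem}\label{lem:sexticdet}
These sextics are determinate. A limit line is a section or is supported on fibers. It does not contain an irreducible fiber on which $F$ has two simple roots in $z$.
\end{lem}

\begin{proof}
The anticanonical ring deforms flatly, so a smoothing is a family of sextics. A line $L$ on the generic fiber satisfies $L+\iota L=\dv(\epsilon z-q)$. Here $0\ne\epsilon\in R$, the form $q$ is quadratic over $R$, and $(\bar\epsilon,\bar q)\ne0$. If $\epsilon$ is a unit, the limit is a section. Sections give $(-1)$-curves on the minimal resolution, so there are finitely many. If $\epsilon\in\fm$, the limit is supported on $\dv\bar q$.

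Suppose that the limit contains an irreducible fiber $s=0$ as in the statement, where $s$ is an affine coordinate on the pencil. By degree it equals this fiber, and we may assume $\bar q=s^2$. Hensel's lemma gives $F=(z-\psi_1)(z-\psi_2)(az+b)$ over $R[[s]]$, where $\psi_1-\psi_2$ and $a\psi_i+b$ are units. Now $F(s,q/\epsilon)$ is a square, and a zero of $q-\epsilon\psi_i$ in $\fm$ is not a zero of the other two factors. Therefore $q-\epsilon\psi_i=u_i(s-s_i)^2$ with $u_i$ a unit and $s_i\in\fm$. Subtracting,
\[
u_1(s-s_1)^2-u_2(s-s_2)^2=\epsilon(\psi_2-\psi_1).
\]
Evaluation at $s_1$ gives $v(\epsilon)=2v(s_1-s_2)$. Evaluation of the derivative at $s_1$ gives $v(s_1-s_2)\ge v(\epsilon)$. This contradicts $0<v(\epsilon)<\infty$. Only finitely many fibers remain, so Lemma \ref{lem:det}(1) applies.
\end{proof}

\begin{lem}\label{lem:formula}
Counting sections with multiplicity, we have
\[
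240D_X=\begin{cases}14\dv\Delta+(128\text{ sections})&\text{in shape \textup{(b)}},\\
21\dv\Delta+2\dv x+(70\text{ sections})&\text{in shape \textup{(c)}}.\end{cases}
\]
Consider a $k$-fold root of $\Delta$, with $k\le7$, at which the coefficient of $z^2$ is nonzero. The number of these sections meeting the curve $E_j$ over the $A_{k-1}$ point is $2^{7-k}\binom kj$ in shape \textup{(b)}, and $\binom kj\binom{8-k}{4-j}$ in shape \textup{(c)}.
\end{lem}

\begin{proof}
In shape (b) the equation reads $(2xyz+f_4)^2-4xyw^2=\Delta$. Put $x=\xi^2$ and $y=\eta^2$. Write $\Delta=\prod_{i=1}^8(\alpha_i^2x-\beta_i^2y)$ with $\prod\alpha_i=f_4(1,0)$ and $\prod\beta_i=f_4(0,1)$. For general $X$ the sections are the $128$ solutions of
\begin{equation}\label{eq:spin}
2xyq+f_4+2\xi\eta c=\prod(\alpha_i\xi\pm\beta_i\eta)
\end{equation}
with an even number of minus signs. There are eight reducible fibers, whose components have degree $\frac12$ and square $-\frac34$. A cycle of degree one and square $-1$ supported on fibers is thus a sum of components of two different reducible fibers. There are $112$ such sums. By \S\ref{ss:smoothing} the $240$ limit lines are distinct, so all $128+112$ candidates occur. This proves the formula for general $X$. It persists under specialization, because \eqref{eq:spin} defines a section for all values of $\alpha_i,\beta_i$.

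In shape (c) the equation reads $(2x^2z+y^4+2xw)(2x^2z+y^4-2xw)=\Delta$. As $\Delta$ has no $xy^7$ term, sections correspond to ordered factorizations of $\Delta$ into two quartics monic in $y$. For general $X$ these are $70$ disjoint from the singular point. Each is a $(-1)$-curve, so it is the limit of exactly one line. By Lemma \ref{lem:sexticdet}, the involution $\iota$, and monodromy of the roots, the rest of $240D_X$ is $a\dv\Delta+b\dv x$ with $8a+b=170$. If $L$ specializes to $\dv x$, the root $L+K$ lies in the one-dimensional kernel of specialization. Hence $b\le2$, and so $(a,b)=(21,2)$. Again the formula specializes.

In both shapes the local equation at the $A_{k-1}$ point is $uu'=\Delta$, where $u,u'$ are the two factors of the left side. A section meets $E_j$ exactly when $u$ vanishes on it to order $j$. This gives the counts.
\end{proof}

\begin{prop}\label{prop:deg1}
Let $X$ have shape \textup{(a)}, \textup{(b)} or \textup{(c)}. Then $(X,D_X)$ is klt along every fiber whose Du Val points are all of type $A_n$ with $n\le5$.
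\end{prop}

\begin{proof}
At an $A_n$ point $\iota$ reverses the exceptional chain, so $m_i=m_{n+1-i}$.

\emph{Smooth points.} In shape (a), Lemma \ref{lem:duval} shows that the limit lines are smooth at smooth points of $X$ and do not all coincide. So Lemma \ref{lem:klt}(1) applies. By Lemma \ref{lem:formula}, the multiplicity of $240D_X$ at a smooth point is at most $128+84$ in shape (b) and at most $70+126$ in shape (c). In shape (b) the same bound holds at the Du Val points over $xy=0$, since there $k\le3$ and the fiber has multiplicity two. These points are $A_1$ or $A_3$, so Lemma \ref{lem:klt}(3) covers them.

\emph{The other Du Val points.} In shape (a) the line classes are $-K+\alpha$, with $\alpha$ a root of $E_8$. Apply Lemma \ref{lem:duval}. Each of the $n(n+1)$ roots of $A_n$ contributes $1$ to $240m_1$ and $1$ to $240m_n$. Any other root contributes $1$ to $240m_j$ if its class in $A_n^*/A_n=\IZ/(n+1)$ is $j\ne0$, and nothing otherwise. The system $A_n\subset E_8$ is unique up to conjugacy for $n\le5$. For $n=1,\dots,5$ the numbers of roots in the classes $j=1,\dots,\lceil n/2\rceil$ are
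\[
(112),\quad(81),\quad(64,60),\quad(50,50),\quad(36,45,40).
\]
In shapes (b) and (c) use Lemma \ref{lem:formula}; the two components of the fiber meet $E_1$ and $E_n$. The table lists $240(m_1,\dots,m_{\lceil n/2\rceil})$, followed by $240\kappa$.
\[
\begin{array}{c|ccccc}
&A_1&A_2&A_3&A_4&A_5\\ \hline
\text{(a)}&(116);\,116&(87);\,174&(76,60);\,212&(70,50);\,220&(66,45,40);\,236\\
\text{(b)}&(120);\,120&(90);\,180&(88,48);\,224&(90,40);\,210&(96,30,40);\,236\\
\text{(c)}&(124);\,124&(93);\,186&(100,36);\,236&(110,30);\,200&(126,15,40);\,236
\end{array}
\]
In every case $\kappa<1$.

\emph{The vertex.} Sections avoid it, and we may pass to the index one cover. In shape (b) this is an $A_1$ point with $240m_1=224$. In shape (c) it is an $A_3$ point with $240(m_i)=(168,4,168)$ and $240(e_i)=(170,172,170)$. Lemma \ref{lem:klt}(2) applies to both.
\end{proof}

\subsection{Surfaces with a torus action}
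Consider the complete intersections
\begin{equation}\label{eq:II}
X=\{x_1x_2=P(z),\ Q(z)=0\}\subset\IP(e,e,w_0,w_1,w_2),\qquad z=(z_0,z_1,z_2),
\end{equation}
with the data in the following table. Here $P$ is a nonzero element of degree $2e$ in $R_E=\kk[z]/(Q)$. Each row is named after the singularity at the two \emph{vertices} $z=0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
\text{row}&d&e&(w_i)&Q&\Phi_0&B_E\\ \hline
A_1&4&1&(1,1,1)&z_0z_2-z_1^2&P^2&\frac12[P]\\
A_3&2&1&(1,2,2)&z_1z_2-z_0^4&P^6z_0^{16}&\frac3{14}[P]+\frac{11}{14}\Sigma\\
D_4&1&1&(2,2,3)&z_2^2-z_0^3-z_1^3&P^{24}z_2^{64}&\frac1{10}[P]+\frac{19}{30}\Sigma\\
\frac14(1,1)&2&2&(1,1,1)&z_0z_2-z_1^2&P^7&\frac14[P]\\
\frac19(1,2)&1&3&(1,1,2)&z_0z_2-z_1^3&P^{36}z_0^{24}&\frac3{20}[P]+\frac{13}{20}\Sigma
\end{array}
\]
In all rows $-K_X=\CO_X(1)$ and $E=\Proj R_E\cong\IP^1$. The divisor $[P]$ of $P$ on $E$ has degree $4,2,1,8,9$ in the five rows. The divisor $\Sigma$ is the sum of the orbifold points of $E$. They have order two, and there are $0,2,3,0,1$ of them. We call $X$ a \emph{Type II model} if all coefficients of $B_E$ are $<1$.

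The \emph{Type III models} are the toric surfaces
\begin{gather*}
T_4=\{x_1x_2=x_3x_4=z^2\}\subset\IP^4,\qquad T_3=\{x_1x_2x_3=z^3\}\subset\IP^3,\\
T_2=\{x_1x_2=z^2,\ x_3x_4=z^4\}\subset\IP(1,1,2,2,1)
\end{gather*}
of degrees $4,3,2$. For them put $\Phi_0=z^r$. For $d\ge2$, compare the next statement with \cite{Zhao24}.

\begin{prop}\label{prop:models}
Every model $X$ is determinate, and $rD_X=\dv\Phi_0$. For a Type II model, $(X,D_X)$ is lc, its only lc centers are the two vertices, and its source is $(E,B_E)$. For a Type III model, $D_X$ is the toric boundary.
\end{prop}

\begin{proof}
Once determinacy is known, it suffices to compute $D_X$ for general $P$.

\emph{The first three rows.} The models are Du Val, or are sextics of shape (b), so they are determinate. Apply Lemma \ref{lem:duval}. In row $A_1$ the eight lines in $\dv P$ have multiplicity $2$. In row $A_3$ the four lines in $\dv P$ have multiplicity $6$, and the two in $\dv z_0$ have multiplicity $4\cdot4$. In row $D_4$ the two curves in $\dv P$ have multiplicity $24$, and the three in $\dv z_2$ have multiplicity $8\cdot8$. The totals are $16$, $56$ and $240$.

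\emph{The last two rows.} Let $P\neq0$ be arbitrary. Then $X$ is $x_1x_2=f_8(\xi,\eta)$ in $\IP(4,4,1,1)$, or $x_1x_2=f_9(\xi^2,\eta)$ in $\IP(9,9,1,2)$. A general fiber $Z$ of $X\dashrightarrow E$ is numerically $-\frac12K_X$ or $-\frac23K_X$. A horizontal curve meets $Z$ in a smooth point, so it has degree $>1$. Thus limit lines are vertical. To prove determinacy we show that they do not contain $Z$. Resolve the Du Val points simultaneously. If only Milnor number zero remains, the limit $\tilde L$ of a line on this resolution is connected and has $\tilde L^2=-1$.

In row $\frac14(1,1)$ the curve $Z$ has degree one and avoids the Du Val points. So $\tilde L\ge Z$ would give $\tilde L=Z$ and $\tilde L^2=\frac12$. Hence $X$ is determinate. For general $P$ the limit lines are supported on the $16$ components of $\dv P$, and symmetry gives $\Phi_0=P^7$.

In row $\frac19(1,2)$, write $f_9=\prod_{i=1}^9 l_i$, and define cycles of degree $\frac13$ by
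\[
C_i=\{x_1=l_i=0\},\qquad C_i'=\{x_2=l_i=0\},\qquad C_0=\dv\xi .
\]
Then $C_0^2=\frac19$ and $Z\equiv2C_0$. For general $f_9$ we have $C_i\cdot C_j'=\delta_{ij}$. Hence $C_i\equiv C_0+\epsilon_i$ and $C_i'\equiv C_0-\epsilon_i$, where $\epsilon_i\perp K_X$ and $\epsilon_i\cdot\epsilon_j=\frac19-\delta_{ij}$. A vertical cycle of degree one has class $-K_X+\sum n_i\epsilon_i$ with $\sum|n_i|\le3$. Its square $1+\frac19(\sum n_i)^2-\sum n_i^2$ equals $-1$ only for
\[
C_i+C_j+C_k,\qquad C_i'+C_j'+C_k',\qquad C_i+C_j'+C_0
\]
with distinct indices in $\{1,\dots,9\}$. These are $84+84+72=240$ cycles. So all of them occur, and their sum is $\dv(f_9^{36}\xi^{72})=\dv\Phi_0$.

Next let $f_9$ have at most a simple root at $\xi=0$. Then the non-Gorenstein points have Milnor number zero. A limit line containing $Z$ is $Z+C_0$, $Z+C_i$ or $Z+C_i'$. The first avoids the Du Val points, so $\tilde L^2=1$. For the other two, the strict transform of $C_i$ or $C_i'$ has square $-\frac79$, so $\tilde L^2\in\frac19+2\IZ$. Both are impossible, so $X$ is determinate. The remaining $f_9$ have codimension two, and Lemma \ref{lem:det}(2) covers them.

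\emph{Singularities.} For a Type II model, the pair on $\{x_i\ne0\}$ is the quotient by $\mu_e$ of the affine cone over the klt CY pair $(E,B_E)$. So it is lc, its only lc center is the vertex, and its source is $(E,B_E)$. At the remaining points an orbifold chart is $x_1x_2=s^k$, with boundary $c\dv s$ and $c<1$. This is klt.

Finally, $T_3$ and $T_4$ are Du Val, and $T_2$ is the surface of row $\frac14(1,1)$ with $f_8=\xi^4\eta^4$. So they are determinate, and $D_X$ is $\Aut(X)$-invariant. Since $\Aut(X)$ permutes the toric boundary curves transitively, $D_X=\dv z$.
\end{proof}

\section{The CY-moduli of unmarked del Pezzo surfaces}\label{sec:moduli}

\subsection{Classification of closed points}

\begin{defi}
The list $\CL_d$ consists of the Type II and Type III models of degree $d$, together with the following surfaces:
\begin{itemize}
\item for $d=4$, smooth surfaces;
\item for $d=3$, surfaces with at most $A_1$ points;
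\item for $d=2$, surfaces with at most $A_1$ and $A_2$ points;
\item for $d=1$, sextics of shape (a), (b) or (c) whose Du Val points are all $A_n$ with $n\le5$.
\end{itemize}
\end{defi}

The itemized surfaces give klt pairs. For $d=4$ the lines have normal crossings. For the other degrees use \cite[Proposition 5.8]{GKS21}, Lemma \ref{lem:deg2} and Proposition \ref{prop:deg1}. Up to a change of coordinates, $\CL_1$ is the list in Theorem \ref{thm:C}.

\begin{prop}\label{prop:complete}
After a finite base change, every smooth del Pezzo surface of degree $d$ over the fraction field of $R$ extends to a $\IQ$-Gorenstein family with special fiber in $\CL_d$.
\end{prop}

\begin{proof}
For $d\ge2$, the list $\CL_d$ is the list of K-polystable limits of smooth del Pezzo surfaces \cite{MM93,OSS16}, and their moduli space is proper. Let $d=1$. The first two steps follow the construction in \cite{OSS16}.

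\emph{Step 1: the GIT limit.} Choose a model $F=z^3+f_4z+f_6$ such that $(\bar f_4,\bar f_6)$ is $\mathrm{SL}_2$-polystable; see \cite{Miranda81}. If it is stable, there is no point where $\bar f_4$ and $\bar f_6$ vanish to orders $\ge2$ and $\ge3$. Then the special fiber has only $A_n$ points, and we go to Step 3. Otherwise $\bar F=z^3+ax^2y^2z+bx^3y^3$ with $(a,b)\ne0$. This is a model in row $D_4$, unless it is equivalent to $z^3+xyz^2$.

\emph{Step 2: the case $\bar F=z^3+xyz^2$.} The tangent space to the orbit of $\bar F$ under coordinate changes contains all sextic monomials divisible by $z^2$ or $xyz$. By Hensel's lemma we may assume
\[
F=z^3+xyz^2+g_4z+g_6,\qquad g_4\in\langle x^4,y^4\rangle,\qquad \bar g_4=\bar g_6=0.
\]
The torus $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ acts on the pairs $(g_4,g_6)$. Our pair is not in the null cone, since the generic fiber is smooth. By semistable reduction, after applying an element of this torus there is $\rho\in\fm$ such that $(\rho^{-1}g_4,\rho^{-2}g_6)$ is integral and its reduction has a nonzero closed orbit. Then $\rho^{-2}F(x,y,\rho z)$ reduces to a sextic of shape (b). If only weight zero occurs, this is $xy(z^2+\gamma x^2y^2)$ with $\gamma\ne0$, a model in row $D_4$. Otherwise both signs occur. Then $\Delta$ has multiplicity at most $3$ at $x=0$ and at $y=0$, so all Du Val points are of type $A_n$.

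\emph{Step 3: a point $A_n$ with $n\ge6$.} If there is no such point we are done. Otherwise consider the ruling of $\IP(1,1,2)$ through it. The ruling is not a component of the branch curve, so it meets that curve with multiplicity at most $3$. Hence it is transverse to the tangent cone. In affine coordinates $(s,z)$ centered at the point, Weierstrass preparation gives
\[
F=u\cdot\big((z-\phi(s))^2-\delta(s)\big),\qquad u\in R[[s,z]]^\times,\qquad \operatorname{ord}_s\bar\delta=n+1 .
\]
Translate $z$ by the $2$-jet of $\phi$, so that $\phi=cs^3+\cdots$. If $\bar c\ne0$, go to Step 4.

If $\bar c=0$, then $\bar F(s,0)$ has order at least $7$ and $\partial_z\bar F(s,0)$ has order at least $4$. By degree,
\[
\bar F=z\,(az^2+f_2(s)z+bs^4),\qquad f_2(0)\ne0,
\]
and $b\ne0$ because $\bar F$ is reduced. In particular $n=7$. Translating $s$ by a constant and $z$ by a quadratic polynomial, Hensel's lemma makes the coefficient of $z$ in $F$ a unit multiple of $s^4$. Write $F(s,0)=\sum_{k\le6}g_ks^k$. The $g_k$ lie in $\fm$ and are not all zero. Choose $\rho$ with $v(\rho)=\min v(g_k)/(8-k)$. Then $\rho^{-8}F(\rho s,\rho^4z)$ reduces to a sextic of shape (c) with $f_6\ne0$. Its discriminant $y^8-4x^2f_6$ is not an eighth power, so its Du Val points are $A_n$ with $n\le6$. If there is an $A_6$ point, repeat Step 3 there. This time $\bar c\ne0$.

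\emph{Step 4: the case $\bar c\ne0$.} The series $\delta$ has $n+1\ge7$ roots in $\fm$. They are distinct because the generic fiber is smooth. Take a smallest disc containing at least seven of them, and translate $s$ so that this disc is $\rho R$, with $\rho\in\fm$. Remove the $2$-jet of $\phi$ again. In the $\fm$-adic completion of $R[s,z]$ we have
\[
F':=\rho^{-6}F(\rho s,\rho^3z)=u'\big((z-\phi')^2-\tau\delta'\big).
\]
Here $\bar u'$ is a nonzero constant, $\bar\phi'=\bar cs^3$, and $\tau\in\rho R$. The polynomial $\bar\delta'$ has degree at least $7$, and by minimality of the disc it has no root of multiplicity $\ge7$.

Modulo $\tau$, the element $\sqrt{u'}(z-\phi')$ is a polynomial whose square is $F'$. It has weighted degree $3$. Indeed, suppose its part of degree $>3$ were $\pi^jh$, with $\bar h\ne0$ and $0<j<v(\tau)$. Then modulo $\pi^{j+1}$ the cross term $2\pi^jh\sqrt{u'}(z-cs^3)$ would give $F'$ a term of degree $>6$.

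Lift this polynomial to a cubic form $Q$ over $R$. Then $F'=Q^2-\tau P$ for a sextic $P$ over $R$, and $\bar P\equiv\bar u'\bar\delta'$ modulo $\bar Q$. Put $x_1,x_2=(Q\pm w)/\sqrt\tau$. We obtain the family
\[
x_1x_2=P,\qquad 2Q=\sqrt\tau\,(x_1+x_2)\qquad\text{in }\IP(3,3,1,1,2).
\]
Its special fiber lies in row $\frac19(1,2)$. The divisor $[P]$ has multiplicity $9-\deg\bar\delta'\le2$ at $\Sigma$, and at most $6$ elsewhere. So the special fiber is a Type II model.
\end{proof}

\begin{thm}\label{thm:K}
The map $X\mapsto(X,D_X)$ identifies the isomorphism classes in $\CL_d$ with the closed points of $\CY_d^\K$, and with those of $Y_d^\cy$. The stack $\CY_d^\K$ is smooth, and $\pi_\K$ is an isomorphism of normal varieties.
\end{thm}

\begin{proof}
Let $X\in\CL_d$ and $D=D_X$. The group $H=\Aut(X)=\Aut(X,D)$ is reductive by Proposition \ref{prop:ABB}. It preserves no irreducible subvariety of the non-klt locus. Indeed, it exchanges the vertices of a Type II model, and it fixes no toric boundary stratum of a Type III model. Choose $\eta>0$ such that $(X,(1+\eta)D)$ is lc on the klt locus. Every $H$-invariant divisorial valuation $\nu$ then satisfies
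\[
A_{X,(1-\vep)D}(\nu)\ \ge\ \frac\eta{1+\eta}A_X(\nu)\ \ge\ \frac{\eta\,\delta(X)}{1+\eta}S_X(\nu)\ >\ \vep S_X(\nu)=S_{X,(1-\vep)D}(\nu)
\]
for $\vep$ small, independently of $\nu$. Here $A$ is the log discrepancy, $S$ is the expected vanishing order, and $\delta(X)>0$ is the stability threshold. For a reductive group, the inequality $A>S$ on all invariant divisors implies K-polystability \cite[Corollary 4.14]{Zhuang21}. So $(X,D)$ is a closed point of $\CY_d^\K$. Every closed point arises in this way, by Proposition \ref{prop:complete} and separatedness of $Y_d^\K$.

Distinct members of $\CL_d$ are not S-equivalent. This is clear for klt pairs, and there is at most one Type III model. For Type II, the coefficients of $B_E$ determine the row, since those at $\Sigma$ in rows $A_3$ and $D_4$ are not multiples of $\frac14$ and $\frac1{20}$ respectively. Within a row they determine $\Sigma$ and $[P]$, and hence $X$.

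Thus $\pi_\K$ is a proper bijection onto a seminormal variety, so it is an isomorphism. By Lemma \ref{lem:det}(3), $\CY_d^\K$ is smooth at all its closed points. Hence it is smooth and $Y_d^\K$ is normal.
\end{proof}

\subsection{Existence of the good moduli spaces}
For a Type II model, put
\begin{equation}\label{eq:X0}
X_0=\{x_1x_2=Q=0\},\qquad D_0=\tfrac1r\dv\Phi_0 .
\end{equation}
This is a union of two projective cones over $(E,B_E)$ glued along $E$, so it is slc. The family $x_1x_2=tP$ gives $(X,D_X)\rightsquigarrow(X_0,D_0)$. Scaling $x_1$ and $x_2$ shows that $\dim\Aut(X_0,D_0)\ge2$.

\begin{lem}\label{lem:index}
Let $(X,D)\in\CY_d^\cy(\kk)$. If it has Type II, then it degenerates to a pair \eqref{eq:X0}. In all cases, $K_X$ is Cartier at every closed point $p$ that is an lc center of $(X,0)$.
\end{lem}

\begin{proof}
A Type II pair has at most two components. Indeed, a component of the normalization is log Fano with respect to its conductor, so the conductor on it is connected by the Koll\'ar--Shokurov theorem. Two conductor curves that meet would force Type III. So each conductor is irreducible, and each component is glued to at most one other. A torus of automorphisms acts on each component through rank at most one, since toric pairs have Type III. Hence the automorphism group of a Type II pair has dimension at most two.

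If $(X,D)$ has Type II, Theorem \ref{thm:K} shows that it has a common degeneration with some $(X_0,D_0)$. By Proposition \ref{prop:ABB} and the bound just proved, this degeneration is $(X_0,D_0)$ itself. The index one covers of $X_0$ are smooth, Du Val or double normal crossing, and this property is open in families. So $(X,0)$ has no zero-dimensional lc center. The same is clear in Type I.

In Type III, let $(X',D')$ be a common degeneration of $(X,D)$ and $(T_d,\dv z)$. On the test configuration of $T_d$, the log canonical divisor is linearly equivalent to an integral divisor supported on the reduced fiber $X'$. Being $\IQ$-trivial, that divisor is an integral multiple of $X'$. Thus $K_{X'}+D'\sim0$.

Let $(\CX,\CD)$ be the test configuration of $(X,D)$, and let $p'\in X'$ be the limit of $p$. The closure of the orbit of $p$ is an lc center of $(\CX,0)$. Intersections of lc centers are unions of lc centers, so $p'$ is an lc center of $(\CX,X')$. Since $(\CX,X'+\CD)$ is slc, $p'\notin\CD$. Hence $K_{X'}$ is Cartier at $p'$, and so $K_X$ is Cartier at $p$.
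\end{proof}

\begin{thm}\label{thm:gms}
Each $\CY^\cy_{d,m}$ has a separated good moduli space $Y_{d,m}$. We have $\CY_1^\cy=\CY^\cy_{1,3}$, while $\CY_d^\cy$ is not of finite type for $d\ge2$.
\end{thm}

\begin{proof}
We argue as in \cite{BL24,Chu26}. By \cite[Theorem A]{AHLH23} it suffices to check S-completeness and $\Theta$-reductivity. Both ask to extend a $\IG_m$-equivariant family across a closed point $0$ of a regular surface $S$. The extension exists uniquely in $\CM$, and it lifts to $\CY_d^\cy$ because $S$ is normal. By Lemma \ref{lem:index}, applied over the algebraic closure of the residue field of $0$, a point of index $>m$ on the new fiber is not an lc center of that surface. Theorem \ref{thm:BL}(3) then shows that no such point exists.

For $d=1$ there is no Type III pair. The klt members of $\CL_1$ and the surfaces $X_0$ have index at most $3$ at each point. Lemma \ref{lem:index} gives $\CY_1^\cy=\CY^\cy_{1,3}$.

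For $d\ge2$, let $\Pi$ be the anticanonical polygon of $T_d$. Let $q_1,\dots,q_n$ be the vertices of a convex polygon in the lattice of one-parameter subgroups. The polyhedron
\[
\{(a,h):a\in\Pi,\ h+\langle a,q_j\rangle\ge0\text{ for all }j\}
\]
defines a toric test configuration of $(T_d,\dv z)$ with ample horizontal boundary. Its central fiber is reduced and has $n$ components. Since $n$ is arbitrary, $\CY_d^\cy$ is unbounded.
\end{proof}

\section{Local quotient models}\label{sec:local}

Fix a Type II or Type III model $X$, and let $y\in Y_d^\cy$ be its class.

\subsection{Construction of explicit families}
Suppose first that $X$ has Type II. Let $\Gamma$ be the group of graded automorphisms of $R_E$ fixing $P$. It is finite, since modulo the scalars $\mu_{2e}$ it is $\Aut(E,B_E)$. It lifts to $\kk[z]$, and we choose a $\Gamma$-invariant lift of $P$.

Let $V_0\subset\kk[z]_{2e}$ be a $\Gamma$-stable subspace mapping isomorphically onto $(R_E)_{2e}/\mathfrak{aut}(R_E)P$, where $\mathfrak{aut}(R_E)$ denotes the derivations of degree zero. Choose a graded $\Gamma$-stable complement $J$ to the Jacobian ideal of $Q$ in $\kk[z]$. For $i=1,2$ let $V_i$ be the part of $\bigoplus_{j\geq1} x_i^jJ$ of degree $\deg Q$. We call the exponents $j$ that occur the \emph{weights} of $V_i$:
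\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
\text{row}&A_1&A_3&D_4&\frac14(1,1)&\frac19(1,2)\\ \hline
\dim V_0&1&1&1&5&7\\
\text{weights of }V_i&(2)&(2,3,4)&(2,4,4,6)&(1)&(1)
\end{array}
\]
With $a_i\in V_i$, consider the family
\begin{equation}\label{eq:famII}
x_1x_2=t(P+a_0),\qquad Q+a_1+a_2=0 .
\end{equation}

For the Type III models put $V_0=0$, and consider
\begin{equation}\label{eq:famIII}
\begin{aligned}
T_4:&\quad x_1x_2=t(z^2+a_3+a_4),\quad x_3x_4=t'(z^2+a_1+a_2),\\
T_3:&\quad x_1x_2x_3=t(z^3+a_1+a_2+a_3),\\
T_2:&\quad x_1x_2=t(z^2+a_3+a_4),\quad x_3x_4=t'(z^4+a_1+a_2).
\end{aligned}
\end{equation}
When $a_i$ is added to $z^n$, it ranges over the space $V_i$ of forms of degree $n$ in $x_i,z$ whose degree in $z$ is at most $n-2$. The family for $T_3$ is Chu's.

We call the variables on the left of an equation $\prod x_i=t(\cdots)$ a \emph{block}, with \emph{parameter} $t$. We write $\mathbf t$ for $t$ or $(t,t')$. Let $U$ be the affine space of all $(\mathbf t,a_0,a_1,\dots)$. Set
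\[
U^-=\{\text{all block parameters are nonzero}\},\qquad U^+=\{a_i\ne0\text{ for all }i\ge1\}.
\]

Let $T$ be the torus that scales the $x_i$ independently. In Type II put $G=((T\rtimes S_2)\times\Gamma)/\mu_{2e}$. In Type III let $G$ be generated by $T$ and the permutations of the $x_i$ that preserve $X$. Then $G$ acts on $U$, and the family is equivariant. A Laurent monomial in the variables and the coordinates of $U$ is $T$-invariant if and only if, for each $i\ge1$,
\begin{equation}\label{eq:weight}
\deg_t+\deg_{x_i}=\operatorname{wt}_i .
\end{equation}
Here $t$ is the parameter of the block of $x_i$, and $\operatorname{wt}_i$ is the weighted degree in the coefficients of $a_i$. In particular $\kk[U^-]^T=\kk[U]^T$. Put
\[
M=U\git G=U^-\git G,
\]
and let $o\in M$ be the image of the origin.

Let $u_*\in U^-$ be the point with $\mathbf t=1$ and all $a_i=0$; its fiber is $X$. The closed orbits over $o$ in $U$ and in $U^-$ are $\{0\}$ and $Tu_*$. By \emph{shrinking} we mean replacing $M$ by an affine neighborhood of $o$, and $U,U^\pm$ by the preimages. An invariant open condition that holds at $0$, or at $u_*$, holds on $U$, or on $U^-$, after shrinking.

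\subsection{\'Etaleness}

\begin{lem}\label{lem:etale}
After shrinking, the family defines an \'etale morphism $[U^-/G]\to\CY_d^\K$. It induces an \'etale morphism $M\to Y_d^\K=Y_d^\cy$ sending $o$ to $y$.
\end{lem}

\begin{proof}
The stabilizer $H$ of $u_*$ is $\Aut(X)=\Aut(X,D_X)$. In Type III this follows from the fan. In Type II, $\Aut^0(X)=\IG_m$ by Proposition \ref{prop:ABB}. So every automorphism preserves the weight zero part $R_E$ of the anticanonical ring and permutes $\kk x_1,\kk x_2$. It therefore comes from $H$.

We have $[U^-/G]=[V/H]$, where $V=\{\mathbf t=1\}=\bigoplus_{i\ge0}V_i$. We claim that the family over $V$ is miniversal. For $i\ge1$, the chart $x_i=1$ shows that $V_i$ maps isomorphically onto the first order $\IQ$-Gorenstein deformations of the $i$-th coordinate point. The other summands have different torus weights, so they map to zero there. If $a_0\in V_0$ gives a trivial first order deformation, an equivariant trivialization shows that $a_0\in\mathfrak{aut}(R_E)P$, so $a_0=0$. Hence the Kodaira--Spencer map is injective. In each case $\dim V=10-2d+\dim H$, so it is bijective.

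Thus $[V/H]\to\CF_d$ is \'etale at $u_*$ and preserves its stabilizer. By Lemma \ref{lem:det}(3) and Theorem \ref{thm:K}, the stacks $\CF_d$ and $\CY_d^\K$ agree near $X$, and $X$ is closed in $\CY_d^\K$. Luna's fundamental lemma \cite[Proposition 2.7]{AFS17} gives the last assertion.
\end{proof}

\subsection{Extension of the boundary}

\begin{prop}\label{prop:extend}
After shrinking, there is a $T$-invariant polynomial $\Phi$ in the variables and the coordinates of $U$ such that $\frac1r\dv\Phi$ extends the divisors of lines from $U^-$ to a family in $\CY_d^\cy$ over $U$.

For $i\ge1$, let $\Psi_i$ be the sum of the terms of $\Phi$ that involve only $z$, $x_i$ and $a_i$. On $\{a_0=0\}$ we have $\Phi=\Psi_i$ in each of the following cases:
\begin{enumerate}
\item $a_j=0$ for all $j\ne i$;
\item $\mathbf t=0$, and $x_j=0$ for all $j\ne i$.
\end{enumerate}
\end{prop}

\begin{proof}
Over $U^-$ the divisors of lines define an equivariant line subbundle of the bundle of forms of degree $r$. By Proposition \ref{prop:models}, $\Phi_0$ is an invariant generator of it along the closed orbit $Tu_*$. Since $U^-$ is affine and $T$ is reductive, $\Phi_0$ lifts to an invariant section $\Phi$. After shrinking, $\Phi$ vanishes nowhere.

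Multiply $\Phi$ by a function on $M$ with value $1$ at $o$ to clear denominators. Then $\Phi$ is a sum of invariant monomials in which only block parameters can have negative exponents. Suppose that a monomial has $\deg_t=-k<0$. By \eqref{eq:weight} it is divisible by $(\prod x_i/t)^k$, with the product taken over the block. The equation of the block rewrites this factor as an invariant polynomial not involving $\mathbf t$. Hence we may take $\Phi$ to be a polynomial.

Statements (1) and (2) follow from \eqref{eq:weight} for the indices $j\ne i$, as every block contains such an index. Likewise, $\Phi$ involves only $z$ when all $a_j$ vanish, so it equals $\Phi_0$ there. The fiber over $0$ is therefore \eqref{eq:X0}, or a union of toric pairs with boundary $\dv z$. It is slc.

After shrinking, all fibers are slc pairs on well-formed complete intersections. The sheaves $\omega^{[-k]}=\CO(k)$ are flat and commute with base change, and $\dv\Phi$ is a relative Cartier divisor. We obtain a morphism $U\to\CM$. It lifts to $\CY_d^\cy$, since $U$ is smooth and $U^-$ is dense. The divisor is $G$-invariant because it is so over $U^-$.
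\end{proof}

\section{Local VGIT and wall crossing}\label{sec:wall}

\subsection{The positive chamber}
The open set $U^+$ is the semistable locus for the character of $T$ that has weight $-1$ in every factor. The stabilizers on $U^+$ are finite. Hence
\[
M^+=U^+/G\longrightarrow M
\]
is projective and birational, and $M^+$ has finite quotient singularities.

A point of $U^+$ lies over $o$ if and only if $\mathbf t=0$ and $a_0=0$. Indeed, $G$ acts on $V_0$ through a finite group. If a block parameter is nonzero at a point of $U^+$, then \eqref{eq:weight} gives a nonconstant invariant monomial that does not vanish there. So the reduced fiber of $M^+$ over $o$ is
\begin{equation}\label{eq:fiber}
\Big(\prod_{i\ge1}\IP(V_i)\Big)\Big/G,
\end{equation}
where $\IP(V_i)$ is the weighted projective space and $G$ acts through its group of components.

\subsection{The modular interpretation of the chamber}

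\begin{prop}\label{prop:stable}
After shrinking, all pairs over $U^+$ lie in $\CY_d^\ksba$.
\end{prop}

\begin{proof}
Stability is open and $M^+\to M$ is proper. So it suffices to treat a point of $U^+$ with $\mathbf t=0$ and $a_0=0$. Let $S$ be a component of the fiber, and let $D$ be the restriction of the boundary to $S$.

\emph{Type II.} Take $S=\{x_2=0\}=\{Q+a_1=0\}$, with double curve $E=\{x_1=0\}$. By Proposition \ref{prop:extend}, $rD=\dv\Psi_1$, and $\Psi_1|_E=\Phi_0$. The surface $S$ is quasi-smooth along $E$, and the different on $E$ is $B_E$. So $(S,E+D)$ is plt near $E$. Since $E$ is ample, all coefficients of $D$ are $<1$. It remains to exclude an lc center $p\in S\setminus E$.

In rows $A_1$, $\frac14(1,1)$ and $\frac19(1,2)$, the surface $S$ is a smooth quadric, $\IP^2$ and $\IP(1,1,2)$ respectively. The complement of $E$ is smooth, and $D\equiv\CO(1)$. Let $\ell$ be a line or ruling through $p$, and write $D=c\ell+D'$ with $\ell\not\subset D'$. Then $D'\cdot\ell\le1$, so $(S,\ell+D')$ is lc at $p$. As $c<1$, the point $p$ is not an lc center of $(S,D)$.

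In rows $A_3$ and $D_4$, let $X'$ be the fiber with $t=1$, $a_0=a_2=0$ and the same $a_1$. Eliminating $x_2$ identifies $X'\cap\{x_1\ne0\}$ with $S\setminus E$. By Proposition \ref{prop:extend}(1), this identifies $D_{X'}$ with $D$. This affine surface is a noncentral fiber of the miniversal deformation of $A_3$ or $D_4$. Its singularities are therefore $A_n$, with $n\le2$ or $n\le3$ respectively. Moreover $X'$ degenerates to $X$. So in row $A_3$ it has only $A_1,A_2,A_3$ points, and in row $D_4$ it has shape (a) or (b). Lemma \ref{lem:deg2} and Proposition \ref{prop:deg1} show that the pair is klt on $S\setminus E$.

\emph{Type III.} The double curves are the coordinate curves $C_i$ with coordinates $[x_i:z]$. They meet at the point $p_0$ where all $x_i$ vanish, and $p_0\notin D$. By Proposition \ref{prop:extend}, the restriction of $\Phi$ to $C_i$ is $\Psi_i$, which is also the equation of the lines on the fiber with $\mathbf t=1$ and $a_j=0$ for $j\ne i$. We obtain
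\begin{equation}\label{eq:Psi}
\Psi_i=\begin{cases}
(z^2+a_i)^2&\text{for }T_4,\\
(z^3+a_i)^3&\text{for }T_3,\\
(z^4+a_i)^7&\text{for }T_2,\ i=1,2,\\
(z^2+a_i)^6z^{16}&\text{for }T_2,\ i=3,4.
\end{cases}
\end{equation}
Indeed, for $T_4$ and $T_2$ that fiber has the form \eqref{eq:II}, and the formula for $\Phi_0$ holds on it by continuity. For $T_3$ and general $a_i$, it is a cubic with two $A_2$ points. By Lemma \ref{lem:duval} the line joining them has multiplicity $9$ and the other six lines have multiplicity $3$, which gives the formula.

Since $a_i\ne0$, each $\Psi_i$ has at least two distinct zeros on $C_i$. Let $C_i,C_j$ be the double curves on $S$. The different of $(S,C_i+C_j+D)$ on $C_i\setminus p_0$ has degree one, so its coefficients are $<1$. The pair is therefore plt along $(C_i\cup C_j)\setminus p_0$. The non-klt locus of an lc CY surface pair of Type III is connected \cite[Proposition 4.37]{Kollar13}. Hence the only lc centers are $C_i$, $C_j$ and $p_0$, and $D$ contains none of them.
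\end{proof}

\begin{lem}\label{lem:inj}
Two points of $U^+$ over $o$ that define isomorphic pairs lie in the same $G$-orbit.
\end{lem}

\begin{proof}
In Type III, an isomorphism permutes the $C_i$ by a permutation coming from $G$, and we may assume that this is trivial. If $\dim V_i>1$, then by \eqref{eq:Psi} the boundary determines the roots of $z^n+a_i$ on the affine line $C_i\setminus p_0$. The roots sum to zero, so they determine $[a_i]\in\IP(V_i)$.

In Type II, we get a graded isomorphism between two anticanonical rings of the form $\kk[x_1,x_2,z]/(x_1x_2,Q+a_1+a_2)$. It permutes the minimal primes $(x_1)$ and $(x_2)$. It induces an automorphism of $R_E$ that preserves $B_E$, and hence $[P]$. Composing with a scalar and an element of $G$, we may assume that it fixes $x_1,x_2$ and is the identity on $R_E$.

We finish with the usual argument for deformations of negative weight \cite{Pinkham74}. Modulo $x_2$, the isomorphism is a substitution that carries $Q+a_1'$ to $Q+a_1$. Suppose that it is not the identity, and write it as $z\mapsto z+x_1^j\zeta(z)+\cdots$ with $j\ge1$ and $\zeta\ne0$. Comparing coefficients of $x_1^j$ gives $\zeta\cdot\nabla Q\in J$, so $\zeta\cdot\nabla Q=0$. The partial derivatives of $Q$ form a regular sequence. Their Koszul relations, viewed as derivations, have degrees $w_k-1\ge0$. But $\zeta$ has degree $-ej<0$, a contradiction. Hence $a_1'=a_1$, and similarly $a_2'=a_2$.
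\end{proof}

\subsection{Wall crossing morphisms}

\begin{thm}\label{thm:KSBA}
For every non-klt point $y\in Y_d^\cy$, the base change of the wall crossing diagram to the \'etale neighborhood $M$ of $y$ is
\[
U^-\git G\xrightarrow{\ \sim\ }U\git G\longleftarrow U^+/G .
\]
Moreover, Theorem \ref{thm:B}(2) holds.
\end{thm}

\begin{proof}
Over the klt locus the three stacks agree and are smooth Deligne--Mumford stacks. Let $y$ be non-klt. Proposition \ref{prop:stable} gives a proper birational morphism
\[
g:M^+\longrightarrow M\times_{Y_d^\cy}Y_d^\ksba .
\]
The target is \'etale over $Y_d^\ksba$, so smooth surfaces are dense in it, and $g$ is surjective. By Lemma \ref{lem:inj}, $g$ is injective over $o$. After shrinking, $g$ is therefore finite, and so it is the normalization.

It follows that the normalization of $Y_d^\ksba$ is bijective over every point of $Y_d^\cy$. As $Y_d^\ksba$ is seminormal, it is normal. Hence each $g$ is an isomorphism. This proves the first assertion and the statement on singularities.

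The reduced fiber of $\pi_\ksba$ over $y$ is now \eqref{eq:fiber}.
\begin{itemize}
\item For $T_4$ and rows $A_1$, $\frac14(1,1)$, $\frac19(1,2)$, it is a point.
\item For $T_3$, it is $\Sym^3\IP(2,3)\cong\IP^3$.
\item For $T_2$ and row $A_3$, it is $\Sym^2\IP(2,3,4)$. In row $A_3$ an element of $\Gamma$ multiplies $z_0$ by some $\lambda$ and $Q$ by $\lambda^4$, so it acts trivially on $\IP(V_i)$.
\item For row $D_4$, it is the quotient of $\Sym^2\IP(2,4,4,6)\cong\Sym^2\IP(1,2,2,3)$ by $\Gamma_y=\Aut(E,B_E)$. This group is the stabilizer of the point $[P]$ in $\Aut(E,\Sigma)=S_3$.
\end{itemize}

The points with positive-dimensional fibers form the set $Z_d$. The curve $Z_1$ is parametrized by $[P]\in\IP^1$. The curve $Z_2$ is parametrized by the pencil $P=\lambda z_0^2+\mu(z_1+z_2)$, in which $\mu=0$ gives $T_2$. Over the complement of $Z_d$, the morphism $\pi_\ksba$ is an isomorphism by Zariski's main theorem. Over $Z_d$ the fibers are irreducible of constant dimension. So $\pi_\ksba^{-1}(Z_d)$ is irreducible, of dimension $3,5,7$ for $d=3,2,1$, and it is a divisor.
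\end{proof}

\begin{cor}\label{cor:index}
The morphism $Y_{d,m}\to Y_d^\cy$ is an isomorphism unless $d=m=1$. The space $Y_{1,1}$ is not proper.
\end{cor}

\begin{proof}
The image of $Y_{1,1}$ is dense and misses the klt sextics of shape (b). So $Y_{1,1}$ is not proper.

Otherwise $\CY^\cy_{d,m}$ contains the klt locus, and the morphism is an isomorphism there. At a non-klt point $y$, define an affine open set $U'\subset U$ as follows. For a block whose variables have degree one, invert its parameter. For any other block, the spaces $V_i$ of its two variables are one-dimensional, and we invert these $a_i$. By \eqref{eq:weight} we have $U'\git G=M$.

The equations \eqref{eq:famII} and \eqref{eq:famIII} show, after shrinking, that for $d\ge2$ the fibers over $U'$ avoid the orbifold locus of the ambient space. For $d=1$ they avoid the points with stabilizer $\mu_3$. Thus the family over $U'$ lies in $\CY^\cy_{d,m}$, and it induces a section of $M\times_{Y_d^\cy}Y_{d,m}\to M$. This morphism is separated, has reduced source, and is an isomorphism on the dense locus of smooth surfaces. The section is a closed immersion with dense image, so it is an isomorphism.
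\end{proof}

\end{document}
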